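\documentclass[11pt,leqno]{article}

\usepackage{amsfonts,latexsym,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\vr}{{\rm vr}}
\newcommand{\vrad}{{\rm vrad}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\codim}{{\rm codim}}
\newcommand{\prend}{$\quad \hfill \Box$}

\begin{document}
\small

\title{\bf Volume ratio and random sections of spaces of cotype 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Let $X$ be an $n$-dimensional normed space with Rademacher cotype $2$ constant $C_2(X)$. Milman and Pisier
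proved that the volume ratio of $X$ is at most $cC_2(X)\log (2C_2(X))$. We show that the logarithm can be replaced by its
square root and that no further improvement is possible: for all $n$ and all $t\gr 1$, the largest volume ratio of an
$n$-dimensional space with $C_2(X)\ls t$ is of the order of
$$\min\big\{\sqrt{n},\ t\sqrt{\log (2t)}\big\}.$$
The upper bound only requires weak cotype $2$. The lower bound comes from an explicit space, the fixed vectors of the
Walsh--Hadamard matrix with the supremum norm. We deduce that the same quantity gives the optimal bound for the radius of a
random section of proportional dimension of the unit ball of $X$ in John's position.
\end{abstract}

\section{Introduction}

The volume ratio of an $n$-dimensional real normed space $X$ with unit ball $K$ is the quantity
\begin{equation}\label{eq:vr}\vr (X)=\min\left\{\big(|K|/|{\cal E}|\big)^{1/n}:{\cal E}\ \hbox{is an ellipsoid contained in}\ K\right\}.\end{equation}
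Its (Rademacher) cotype $2$ constant $C_2(X)$ is the least $C>0$ such that
\begin{equation}\label{eq:cotype}\sum_{i=1}^m\|x_i\|^2\ls C^2\,\E\Big\|\sum_{i=1}^m\varepsilon_ix_i\Big\|^2\end{equation}
for all $m\gr 1$ and $x_1,\ldots ,x_m\in X$, where the $\varepsilon_i$ are independent uniform signs. By John's theorem, both parameters lie between $1$
and $\sqrt{n}$. Szarek and Tomczak-Jaegermann \cite{ST} introduced the volume ratio in order to extend Kashin's
decomposition of $\ell_1^n$ \cite{Kashin} to other spaces, and they asked whether $\vr (X)$ is bounded by a function of $C_2(X)$.
Bourgain and V.~Milman \cite{BM} showed that it is. The best known form of their theorem is due to V.~Milman and Pisier \cite{MP}:
\begin{equation}\label{eq:MP}\vr (X)\ls c\,C_2(X)\log (2C_2(X)),\end{equation}
where $c>0$ is an absolute constant. An account of this theory is given in \cite{Pisier-book}. For recent work in which
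\eqref{eq:MP} is used, see \cite{GPSTW} and \cite[Section 1.1]{Naor}.

\smallskip

\noindent {\bf The volume ratio of spaces of cotype 2.} The classical spaces give no indication that a logarithm is
needed in \eqref{eq:MP}. For example, if $2\ls p\ls\infty $ then $\vr (\ell_p^n)$ and $C_2(\ell_p^n)$ are both of the order of $n^{1/2-1/p}$.
To the best of our knowledge, the following question has remained open (see \cite{GPSTW}).

\begin{question}\label{question}Is there an absolute constant $c>0$ such that $\vr (X)\ls c\,C_2(X)$ for every finite-dimensional normed space $X$?
If not, what is the correct replacement for the logarithmic factor in \eqref{eq:MP}?
\end{question}

We answer both parts. The upper bound is stated for the weak cotype $2$ constant $wC_2(X)$. Its definition is recalled in
Section 2, and it satisfies $1\ls wC_2(X)\ls \sqrt{\pi /2}\,C_2(X)$. Throughout the article we write
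\begin{equation}\label{eq:Lambda}\Lambda (X)=wC_2(X)\sqrt{\log (2wC_2(X))}.\end{equation}

\begin{theorem}\label{th:upper}Let $X$ be a finite-dimensional normed space. Then
\begin{equation}\label{eq:upper}\vr (X)\ls \overline{c}_1\Lambda (X)\ls \overline{c}_2\,C_2(X)\sqrt{\log (2C_2(X))},\end{equation}
where $\overline{c}_1,\overline{c}_2>0$ are absolute constants.
\end{theorem}

The proof is given in Sections 3 and 4. The weak cotype $2$ constant of $\ell_{\infty }^n$ is of the order of $\sqrt{n/\log n}$, so the first
inequality in \eqref{eq:upper} is sharp for the cube. This has no bearing on Question \ref{question}, because $C_2(\ell_{\infty }^n)=\sqrt{n}$.
Our second result shows that the square root of the logarithm is needed for the Rademacher constant too, in every dimension and for every value of that constant.

\begin{theorem}\label{th:lower}For every $n\gr 1$ and every $t\gr 1$ there exists an $n$-dimensional normed space $X$ with $C_2(X)\ls t$ such that,
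for every $1\ls d\ls n$, every $d$-dimensional subspace $F$ of $X$ satisfies
\begin{equation}\label{eq:lower}\vr (F)\gr \overline{c}_3\,\frac{d}{n}\,\min\big\{\sqrt{n},\ t\sqrt{\log (2t)}\big\},\end{equation}
where $\overline{c}_3>0$ is an absolute constant.
\end{theorem}

Thus the first part of Question \ref{question} has a negative answer, and the two theorems together give
\begin{equation}\label{eq:order}\sup\big\{\vr (X):\dim X=n,\ C_2(X)\ls t\big\}\simeq \min\big\{\sqrt{n},\ t\sqrt{\log (2t)}\big\}\end{equation}
for all $n\gr 1$ and $t\gr 1$. The example is described in Section 5. If $H$ is the orthogonal Walsh--Hadamard matrix of order $N$, then
$\{y:Hy=y\}$ is a subspace of $\ell_{\infty }^N$ of dimension $N/2$. Like every subspace of this dimension, it has volume ratio of the order of $\sqrt{N}$.
We prove that its Rademacher cotype $2$ constant does not exceed $\sqrt{6N/\log N}$.

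\medskip

\noindent {\bf Radius of random sections in John's position.} The volume ratio owes its importance to its connection with Euclidean sections.
Assume that $K$ is in John's position, so that $B_2^n\subseteq K$. For any subspace $F$, the radius $R(K\cap F)$ is then an upper bound
for the Banach--Mazur distance from $K\cap F$ to a Euclidean ball. The classical integration in polar coordinates \cite{ST} bounds this radius by
$(c\,\vr (X))^{n/k}$ for a random $F$ of codimension $k$, which raises the volume ratio to a power larger than $1$. The iteration method of V.~Milman \cite{Milman-QS}, together with the
low $M^{\ast }$-estimate of Pajor and Tomczak-Jaegermann \cite{PT}, produces subspaces of codimension $k$ whose distance from Euclidean space is at most
\begin{equation}\label{eq:known}c\,C_2(X)\sqrt{n/k}\,\log \big(2C_2(X)n/k\big).\end{equation}
For sections of proportional dimension we obtain the optimal dependence on the cotype constant.

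\begin{theorem}\label{th:sections}Let $X=(\R^n,\|\cdot\|)$ be a normed space whose unit ball $K$ is in John's position. Then:
\begin{enumerate}
\item[{\rm (i)}] For every $1\ls k\ls n-1$, a random $F\in G_{n,n-k}$ satisfies
\begin{equation}\label{eq:sections}B_2^n\cap F\subseteq K\cap F\subseteq \overline{c}_4\,(n/k)^{5/2}\log (en/k)\,\Lambda (X)\,(B_2^n\cap F)\end{equation}
with probability at least $1-2e^{-k/2}$.
\item[{\rm (ii)}] A random $U\in O(n)$ satisfies $B_2^n\subseteq K\cap U(K)\subseteq \overline{c}_5\Lambda (X)B_2^n$ with probability at least $1-e^{-n}$.
\end{enumerate}
Here $\overline{c}_4,\overline{c}_5>0$ are absolute constants.
\end{theorem}

Theorem \ref{th:lower} shows that, for fixed $k/n$, the factor $C_2(X)\sqrt{\log (2C_2(X))}$ which results from \eqref{eq:sections} cannot be improved, not even for the best subspace
and the best Euclidean structure. We do not claim that the dependence on $n/k$ is optimal, and \eqref{eq:known} is stronger when $n/k$ is large compared with $C_2(X)$.

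\medskip

\noindent {\bf The method.} For Theorem \ref{th:sections} we follow the approach of Giannopoulos, Hioni and Tsolomitis \cite[Section 4]{GHT} to random sections of
centroid bodies. They first estimate the {\sl best} section of each codimension, using volumetric information that is inherited by all
subspaces of a given dimension, and only afterwards pass to random sections. The loss in this scheme depends on the relative codimension alone,
which is what one needs in order to keep track of a factor as small as $\sqrt{\log (2C_2(X))}$. The argument of Section 4 resembles a dual version of the first step: for a
body of volume $1$ we estimate the largest {\sl inradius} of a section of each codimension, and we assemble these sections into an ellipsoid. In Section 6 we
apply the scheme as it stands, with Theorem \ref{th:upper} as the volumetric input.

The logarithm in \eqref{eq:MP} comes from Pisier's bound for the $K$-convexity constant. In its place we use a recent estimate of Paouris and Pathak \cite{PP}
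for the mean width of truncations of a body in Bobkov's maximal Gaussian measure position \cite{Bobkov}; see Proposition \ref{prop:PP}. This estimate is the
essential analytic ingredient of Theorem \ref{th:upper}. Once it has been transferred to sections, the way in which we combine it with weak cotype follows
V.~Milman's iteration argument. In \cite{PP} it is proved by stochastic localization, building on work of Eldan and Lehec \cite{EL} and of Bizeul and Klartag \cite{BK}; for reverse
comparison inequalities with the Gaussian measure see also \cite{Harge}. To keep the article self-contained we give a short alternative proof of the case that we need.
It combines a martingale device of Maurey, in the form used in \cite{EL}, with the trace inequality of Ahlswede and Winter \cite{AW}.
The proof of Theorem \ref{th:lower} is independent of all this and is a second moment computation with Riesz products.

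\section{Notation and preliminaries}

The standard inner product on $\R^n$ is $\langle\cdot ,\cdot\rangle $, the Euclidean norm is $\|\cdot\|_2$, and $B_2^n$ is its unit ball. We use $|\cdot |$ for volume in the
relevant dimension and set $\omega_n=|B_2^n|$. Recall that $\omega_n^{1/n}\simeq n^{-1/2}$ and $\omega_n^{1/n}\ls\sqrt{2\pi e/n}$. The set $G_{n,k}$ of
$k$-dimensional subspaces and the group $O(n)$ carry their Haar probability measures, and $P_F$ is the orthogonal projection onto $F$.
For symmetric matrices, $S\preceq T$ means that $T-S$ is positive semidefinite. Logarithms are natural. The symbols $c,c_1,c_2,\ldots $ stand for positive absolute constants, which are not
necessarily the same in different statements, and $a\simeq b$ means that $c_1a\ls b\ls c_2a$.

\medskip

\noindent \textbf{Convex bodies.} All convex bodies are symmetric about the origin. Such a body $K$ is the unit ball of a norm $\|\cdot\|_K$. Its support function is
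$h_K$ and its polar is $K^{\circ }$, so that $h_{K^{\circ }}=\|\cdot\|_K$. For a subspace $F$, the radius and the inradius of $K\cap F$ in $F$ are denoted by $R(K\cap F)$ and $r(K\cap F)$. Thus
$1/r(K\cap F)$ is the maximum of $\|\cdot\|_K$ on the Euclidean unit sphere of $F$. The volume radius of a $d$-dimensional body $A$ is $\vrad (A)=(|A|/\omega_d)^{1/d}$.
If $T:\R^d\to\R^M$ is linear and injective, the arithmetic-geometric means inequality gives
\begin{equation}\label{eq:HS}\vrad (T(B_2^d))=\det (T^{\ast }T)^{\frac{1}{2d}}\ls \|T\|_{\rm HS}/\sqrt{d}.\end{equation}

We say that $K$ is in John's position if $B_2^n$ is the ellipsoid of maximal volume contained in $K$. In this case $K\subseteq\sqrt{n}B_2^n$, and there are unit vectors $u_j\in K^{\circ }$ and
weights $\kappa_j>0$ with
\begin{equation}\label{eq:John}\sum_j\kappa_j\,u_j\otimes u_j=I,\qquad \sum_j\kappa_j=n.\end{equation}
We also need two classical volume estimates. The first is V.~Milman's theorem on $M$-ellipsoids \cite{Milman-M}. If $|K|=1$ and $D_n$ is the centered Euclidean ball of volume $1$, then
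there exists $T\in SL(n)$ such that
\begin{equation}\label{eq:M}|T(K)\cap D_n|\gr e^{-cn}.\end{equation}
The second is Vaaler's theorem \cite{Vaaler}: for every $d$-dimensional subspace $F$ of $\R^M$,
\begin{equation}\label{eq:Vaaler}|[-1,1]^M\cap F|\gr 2^d.\end{equation}

\smallskip

\noindent \textbf{Gaussian vectors.} We write $\gamma_n$ for the standard Gaussian measure and $G$ for a standard Gaussian vector. For a bounded set $A\subseteq\R^n$ let
$g(A)=\E\sup_{u\in A}\langle G,u\rangle $. We use the following standard facts, which can be found in \cite{AGA} and \cite{Pisier-book}.
If $p$ is a seminorm and $0\preceq S\preceq T$, then
\begin{equation}\label{eq:gauss-1}\E\,p(S^{1/2}G)\ls \E\,p(T^{1/2}G)\qquad\hbox{and}\qquad \big(\E\,p(G)^2\big)^{1/2}\ls c\,\E\,p(G).\end{equation}
If $A$ consists of $M$ points, then
\begin{equation}\label{eq:gauss-2}c\,\varepsilon\sqrt{\log M}\ls g(A)\ls b\sqrt{2\log M},\end{equation}
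where the left hand side inequality (Sudakov's) holds if the mutual distances of the points are at least $\varepsilon $, and the right hand side inequality holds if $A\subseteq bB_2^n$.

\medskip

\noindent \textbf{Weak cotype 2.} For a linear operator $u:\ell_2^m\to X$ and $1\ls k\ls m$ we set
\begin{equation}\ell (u)=\big(\E\|u(G)\|^2\big)^{1/2}\qquad\hbox{and}\qquad a_k(u)=\min\big\{\|u|_F\|:\codim (F)<k\big\}.\end{equation}
The weak cotype $2$ constant $wC_2(X)$ is the least $W>0$ such that
\begin{equation}\label{eq:weak}\sqrt{k}\,a_k(u)\ls W\ell (u)\end{equation}
for all $m$, $u$ and $k$ (see \cite[Chapter 10]{Pisier-book}). Operators of rank one show that $wC_2(X)\gr 1$. Neither $wC_2$ nor $C_2$ increases when we pass to a subspace.
Given $u$ and $k$, we can choose orthonormal vectors $e_1,\ldots ,e_k$ one after the other so that $\|u(e_i)\|\gr a_k(u)$ for each $i$. Applying \eqref{eq:cotype} to the vectors $u(e_i)$,
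and comparing Rademacher and Gaussian averages, we get
\begin{equation}\label{eq:weak-strong}wC_2(X)\ls\sqrt{\pi /2}\,C_2(X).\end{equation}

\smallskip

\noindent \textbf{Minimal and random sections.} For a convex body $A$ in $\R^n$ define
\begin{equation}c_k(A)=\min\{R(A\cap F):F\in G_{n,n-k}\},\qquad w_k(A)=\sup\{\vrad (A\cap E):E\in G_{n,k}\}.\end{equation}
The next three results are the tools of the scheme of \cite[Section 4]{GHT}, and we quote them in the form used there. They are needed only in Section 6.
Giannopoulos and E.~Milman \cite{GM} proved that, for $1\ls s<n/2$,
\begin{equation}\label{eq:GM}c_{2s}(A)\ls c\,\frac{n}{s}\log\Big(e+\frac{n}{s}\Big)w_s(A).\end{equation}
The existence of one section of small radius forces most sections of a larger codimension to have small radius \cite{GMT,Vershynin,LPT}. By \cite{LPT},
if $1\ls l<k\ls n-1$ then a random $F\in G_{n,n-k}$ satisfies
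\begin{equation}\label{eq:LPT}R(A\cap F)\ls \Big(\frac{cn}{l}\Big)^{\frac{k}{2(k-l)}}c_l(A)\end{equation}
with probability at least $1-2e^{-k/2}$. Finally, by a theorem of Rudelson and Vershynin \cite{Vershynin}, there is an absolute constant $\delta_0\in (0,1/2)$ such that
a random $U\in O(n)$ satisfies
\begin{equation}\label{eq:RV}R(A\cap U(A))\ls c\cdot c_{\lfloor \delta_0n\rfloor }(A)\end{equation}
with probability at least $1-e^{-n}$.

\section{Mean norm of sections in the maximal Gaussian measure position}

Let $K$ be a convex body of volume $1$ in $\R^n$. Following Bobkov \cite{Bobkov}, we say that $K$ is in {\sl maximal Gaussian measure position} if $\gamma_n(T(K))\ls\gamma_n(K)$
for all $T\in SL(n)$. Every body of volume $1$ has such a linear image. Indeed, as $T$ tends to infinity in $SL(n)$ the minimal width of $T(K)$ tends to $0$, and hence so does
$\gamma_n(T(K))$. In this section $K$ is in this position, and $\xi $ is a random vector whose law is $\gamma_n$ conditioned on $K$.

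Our goal is Proposition \ref{prop:section}, which bounds the mean norm of any section of $K$ in terms of its inradius. We begin with two lemmas on $\xi $. The first comes from \cite{Bobkov}.

\begin{lemma}[Bobkov]\label{lem:Bobkov}We have $\E (\xi\otimes\xi )=\beta I$ for some $\beta\gr\beta_0$, where $\beta_0>0$ is an absolute constant.
\end{lemma}

\noindent {\it Proof.} If $S$ is a symmetric matrix of trace zero, the function
$$s\mapsto \gamma_n(e^{sS}K)=(2\pi )^{-n/2}\int_K\exp \big(-\|e^{sS}x\|_2^2/2\big)\,dx$$
has a maximum at $s=0$. Differentiating we get $\E\langle S\xi ,\xi\rangle =0$, and so $\E (\xi\otimes\xi )=\beta I$ for some $\beta >0$.
The radius of $D_n$ is of the order of $\sqrt{n}$, so \eqref{eq:M} and the maximality of $\gamma_n(K)$ give $\gamma_n(K)\gr e^{-c_1n}$. The density of $\xi $ is therefore bounded by
$(2\pi )^{-n/2}e^{c_1n}$. By Markov's inequality,
\begin{equation}\frac{1}{2}\ls {\mathbb P}\big(\|\xi\|_2^2\ls 2\beta n\big)\ls (2\pi )^{-n/2}e^{c_1n}\omega_n(2\beta n)^{n/2}\ls e^{c_1n}(2e\beta )^{n/2}.\end{equation}
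Hence $\beta\gr e^{-2c_1}/(8e)$. \prend

\begin{lemma}\label{lem:decomposition}On a suitable probability space there is, together with $\xi $, a random matrix $0\preceq Q\preceq I$ with $\E Q=\beta I$
which has the following property. Let $(\xi_i,Q_i)$, $1\ls i\ls m$, be independent copies of $(\xi ,Q)$, let $\overline{Q}=\frac{1}{m}\sum_{i=1}^mQ_i$, and let $G'$ be a standard Gaussian vector independent of them. Then
\begin{equation}\label{eq:decomposition}\frac{1}{\sqrt{m}}\sum_{i=1}^m\xi_i+(I-\overline{Q})^{1/2}G'\end{equation}
is a standard Gaussian vector.
\end{lemma}

\noindent {\it Proof.} Caffarelli's contraction theorem \cite{Caffarelli} states that a probability measure with a log-concave density with respect to $\gamma_n$ is the image
of $\gamma_n$ under a $1$-Lipschitz map $\Phi :\R^n\to\R^n$. We may therefore assume that $\xi =\Phi (B_1)$, where $(B_s)$ is a standard Brownian motion. For $s<1$ the map
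$\Phi_s(x)=\E\,\Phi (x+\sqrt{1-s}\,G)$ is smooth and $1$-Lipschitz. The martingale $M_s=\Phi_s(B_s)$ starts at $\E\xi =0$ and ends at $\xi $, and by It\^{o}'s formula
$dM_s=\Gamma_s\,dB_s$, where $\Gamma_s=D\Phi_s(B_s)$ has operator norm at most $1$. Put
$$V_s=\int_0^s\Gamma_v\Gamma_v^{\ast }\,dv\qquad\hbox{and}\qquad Q=V_1.$$
Then $0\preceq Q\preceq I$ and $\E Q=\E (\xi\otimes\xi )=\beta I$. For every $\theta\in\R^n$ the process $\exp\big({\rm i}\langle\theta ,M_s\rangle +\frac{1}{2}\langle V_s\theta ,\theta\rangle \big)$ is a bounded martingale, and hence
\begin{equation}\E\exp\Big({\rm i}\langle\theta ,\xi\rangle +\tfrac{1}{2}\langle Q\theta ,\theta\rangle \Big)=1.\end{equation}
We apply this identity to each copy, with $\theta /\sqrt{m}$ in place of $\theta $. Integrating first with respect to $G'$, we see that the characteristic function of \eqref{eq:decomposition} at $\theta $ equals
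$$e^{-\|\theta\|_2^2/2}\;\E\exp\Big(\frac{{\rm i}}{\sqrt{m}}\sum_{i=1}^m\langle\theta ,\xi_i\rangle +\tfrac{1}{2}\langle\overline{Q}\theta ,\theta\rangle\Big)=e^{-\|\theta\|_2^2/2},$$
as required. \prend

\medskip

Both estimates in the next proposition are due to Paouris and Pathak \cite{PP}.

\begin{proposition}[Paouris--Pathak]\label{prop:PP}For every $\rho >0$ we have
\begin{equation}\label{eq:PP-1}g(K^{\circ }\cap\rho B_2^n)\ls c_1\sqrt{\log (e+n\rho^2)}.\end{equation}
Moreover, if ${\cal N}(\rho )$ is the least cardinality of a Euclidean $\rho $-net of $K^{\circ }$ which consists of points of $K^{\circ }$, then
\begin{equation}\label{eq:PP-2}\log {\cal N}(\rho )\ls \frac{c_2\log (e+n\rho^2)}{\rho^2}.\end{equation}
\end{proposition}

\noindent {\it Proof.} Let $p$ be the support function of $K^{\circ }\cap\rho B_2^n$. It is a norm, and $p(x)\ls\min\{\|x\|_K,\rho\|x\|_2\}$. In particular $p(\xi )\ls 1$.
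Fix an integer $m\gr 1$. In the notation of Lemma \ref{lem:decomposition}, let $Z$ be the positive part of the symmetric matrix $\frac{\beta }{2}I-\overline{Q}$. Note that $\beta\ls 1$ and
$$I-\overline{Q}\preceq (1-\beta /2)I+Z.$$
A centered Gaussian vector whose covariance is the right hand side can be written as $\sqrt{1-\beta /2}\,G_1+Z^{1/2}G_2$, with $G_1,G_2$ independent and standard. Using
Lemma \ref{lem:decomposition}, and then \eqref{eq:gauss-1} conditionally on $\overline{Q}$, we obtain
\begin{equation}\E\,p(G)\ls \sqrt{m}+\sqrt{1-\beta /2}\;\E\,p(G)+\rho\,\big(\E\,\tr (Z)\big)^{1/2}.\end{equation}
Since $\sqrt{1-\beta /2}\ls 1-\beta /4$, it follows that
\begin{equation}\label{eq:absorb}\E\,p(G)\ls\frac{4}{\beta }\Big(\sqrt{m}+\rho\,\big(\E\,\tr (Z)\big)^{1/2}\Big).\end{equation}

We estimate the trace as in \cite{AW}. We have $e^{-x}\ls 1-\frac{5}{8}x$ on $[0,1]$, and so $\E\,e^{-Q}\preceq e^{-5\beta /8}I$. The Golden--Thompson inequality
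$\tr (e^{S+T})\ls\tr (e^Se^T)$ and independence allow us to remove the matrices $Q_i$ one at a time, which gives
$$\E\,\tr\,\exp \big(-m\overline{Q}\big)\ls ne^{-5\beta m/8}.$$
Since $\max\{y,0\}\ls e^{my}$ for every real $y$, we conclude that
\begin{equation}\E\,\tr (Z)\ls e^{\beta m/2}\,\E\,\tr\,\exp \big(-m\overline{Q}\big)\ls ne^{-\beta m/8}.\end{equation}
Now choose $m=\lceil 8\beta^{-1}\log (e+n\rho^2)\rceil $. Then $\rho^2\,\E\,\tr (Z)\ls 1$, and \eqref{eq:PP-1} follows from \eqref{eq:absorb} and Lemma \ref{lem:Bobkov}.

For \eqref{eq:PP-2}, take a $2\rho $-net of $K^{\circ }$ of minimal cardinality. For each point $u$ of this net, choose a maximal $\rho $-separated subset $A_u$ of
$K^{\circ }\cap (u+2\rho B_2^n)$. The union of the sets $A_u$ is a $\rho $-net of $K^{\circ }$. Since $A_u-u\subseteq 2(K^{\circ }\cap\rho B_2^n)$, from \eqref{eq:gauss-2} and \eqref{eq:PP-1} we get
$$\log {\cal N}(\rho )\ls\log {\cal N}(2\rho )+\frac{c_3\log (e+n\rho^2)}{\rho^2}.$$
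We iterate this inequality. As ${\cal N}(\rho )=1$ for all large $\rho $,
$$\log {\cal N}(\rho )\ls \frac{c_3}{\rho^2}\sum_{j=0}^{\infty }4^{-j}\big(\log (e+n\rho^2)+j\log 4\big)\ls\frac{c_2\log (e+n\rho^2)}{\rho^2},$$
and the proof is complete. \prend

\medskip

Cotype passes to sections of $K$, and these correspond to projections of $K^{\circ }$. A projection of $K^{\circ }$ of radius $b$ may be larger than the projection of $K^{\circ }\cap bB_2^n$,
so \eqref{eq:PP-1} does not apply to it directly. The covering estimate \eqref{eq:PP-2} closes this gap.

\begin{proposition}\label{prop:section}Let $F$ be a non-zero subspace of $\R^n$ and let $b=1/r(K\cap F)$. Then
\begin{equation}\label{eq:section}\big(\E\|P_FG\|_K^2\big)^{1/2}\ls c\sqrt{\log (e+nb^2)},\end{equation}
where $c>0$ is an absolute constant.
\end{proposition}

\noindent {\it Proof.} For $u\in K^{\circ }$ and $x\in F$ we have $\langle x,u\rangle\ls\|x\|_K\ls b\|x\|_2$. This means that $\|P_Fu\|_2\ls b$.
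Let $A\subseteq K^{\circ }$ be a $b$-net of $K^{\circ }$ of cardinality ${\cal N}(b)$. Then $K^{\circ }\subseteq A+2(K^{\circ }\cap bB_2^n)$, and hence
$$\|P_FG\|_K\ls\max_{u\in A}\langle G,P_Fu\rangle +2h_{K^{\circ }\cap bB_2^n}(P_FG).$$
Taking expectations and using \eqref{eq:gauss-1} and \eqref{eq:gauss-2} we get
\begin{equation}\E\|P_FG\|_K\ls b\sqrt{2\log {\cal N}(b)}+2g(K^{\circ }\cap bB_2^n).\end{equation}
By Proposition \ref{prop:PP}, each term on the right is at most $c_1\sqrt{\log (e+nb^2)}$. The second inequality in \eqref{eq:gauss-1} now gives \eqref{eq:section}. \prend

\section{Inradius of sections and volume ratio}

In this section we prove Theorem \ref{th:upper}. For a convex body $K$ in $\R^n$ and $1\ls k\ls n$ we consider the parameter
\begin{equation}a_k(K)=\min\big\{1/r(K\cap F):\codim (F)<k\big\}.\end{equation}
It is equal to $a_k(u)$ for the identity operator $u:\ell_2^n\to (\R^n,\|\cdot\|_K)$, and it plays for the inradius the role that $c_{k-1}(K)$ plays for the radius.

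\begin{theorem}\label{th:inradius}Let $K$ be a convex body of volume $1$ in $\R^n$ which is in maximal Gaussian measure position. Let $X=(\R^n,\|\cdot\|_K)$ and $W=wC_2(X)$.
Then, for every $1\ls k\ls n$,
\begin{equation}\label{eq:inradius}a_k(K)\ls c_1\Lambda (X)\frac{\sqrt{n}}{k}\qquad\hbox{and}\qquad a_k(K)\ls \frac{c_2W}{\sqrt{k}}\sqrt{\log \Big(\frac{2Wn}{k}\Big)},\end{equation}
where $c_1,c_2>0$ are absolute constants.
\end{theorem}

\noindent {\it Proof.} Define
\begin{equation}\mu =\max_{1\ls k\ls n}\frac{k\,a_k(K)}{\sqrt{n}}.\end{equation}
Fix $k$ and put $j=\lceil k/2\rceil $. Let $F$ be a subspace with $\codim (F)<j$ and $1/r(K\cap F)=a_j(K)$. Note that $\dim F\gr n-j+1\gr j$ and
$\sqrt{n}\,a_j(K)\ls 2\mu n/k$. Let $u$ be the inclusion of $(F,\|\cdot\|_2)$ into $X$. By Proposition \ref{prop:section},
$$\ell (u)\ls c_3\sqrt{\log \big(e+4\mu^2n^2/k^2\big)}.$$
By \eqref{eq:weak} there is a subspace $F'$ of $F$, of codimension at most $j-1$ in $F$, on which $\|x\|_K\ls Wj^{-1/2}\ell (u)\|x\|_2$.
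The codimension of $F'$ in $\R^n$ is at most $2j-2<k$. Therefore,
\begin{equation}\label{eq:recursion}a_k(K)\ls\frac{c_4W}{\sqrt{k}}\sqrt{\log \big(e+4\mu^2n^2/k^2\big)}.\end{equation}
For $x\gr 1$ we have $e+4\mu^2x^2\ls (e+2\mu )^2x^2$, and so $x^{-1}\log (e+4\mu^2x^2)\ls 2\log (e+2\mu )+1$. We use this with $x=n/k$. Multiplying \eqref{eq:recursion} by $k/\sqrt{n}$
and taking the maximum over $k$, we arrive at
\begin{equation}\label{eq:mu}\mu\ls c_5W\sqrt{\log (e+\mu )},\end{equation}
where we may assume that $c_5\gr 1$. Since $\log (e+\mu )\ls 1+\mu $ and $W\gr 1$, this implies $\mu\ls 2c_5^2W^2$. Inserting this crude bound in the right hand side of \eqref{eq:mu} we get
$\mu\ls c_1\Lambda (X)$, which is the first assertion. Inserting it in \eqref{eq:recursion} we get the second. \prend

\medskip

The sections in Theorem \ref{th:inradius} can be put together to form an ellipsoid of large volume. The following lemma is a standard dyadic construction.

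\begin{lemma}\label{lem:ellipsoid}Let $K$ be a convex body in $\R^n$ and let $\mu >0$. If $a_k(K)\ls\mu\sqrt{n}/k$ for all $1\ls k\ls n$, then $K$ contains an ellipsoid ${\cal E}$ with
$\vrad ({\cal E})\gr 2^{-17}\sqrt{n}/\mu $.
\end{lemma}

\noindent {\it Proof.} Let $2^J\ls n<2^{J+1}$. For $0\ls j\ls J$ choose a subspace $F_j$ with $\codim (F_j)<2^j$ on which $\|x\|_K\ls\mu\sqrt{n}\,2^{-j}\|x\|_2$. Note that $F_0=\R^n$. Set
$H_j=F_0\cap\cdots\cap F_j$ and $H_{J+1}=\{0\}$, and let $E_j$ be the orthogonal complement of $H_{j+1}$ in $H_j$. Then $\R^n$ is the orthogonal sum of $E_0,\ldots ,E_J$. Also,
$E_j\subseteq F_j$ and $\dim E_j\ls 2^{j+1}$. By the triangle inequality and the Cauchy--Schwarz inequality, for every $x\in\R^n$,
\begin{equation}\|x\|_K\ls\frac{\mu }{\sqrt{n}}\sum_{j=0}^J\frac{n}{2^j}\|P_{E_j}x\|_2\ls\frac{2\mu }{\sqrt{n}}\bigg(\sum_{j=0}^J\Big(\frac{n}{2^j}\Big)^4\|P_{E_j}x\|_2^2\bigg)^{1/2},\end{equation}
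because $\sum_{j=0}^J(2^j/n)^2\ls 4/3$. Thus $K$ contains the ellipsoid ${\cal E}$ whose semiaxes in $E_j$ have length $\frac{\sqrt{n}}{2\mu }(2^j/n)^2$. Writing $i=J-j$ we see that
$$\sum_{j=0}^J\frac{\dim E_j}{n}\log_2\Big(\frac{n}{2^j}\Big)\ls\sum_{i=0}^{\infty }2^{1-i}(i+1)=8,$$
and hence $\vrad ({\cal E})\gr 2^{-16}\sqrt{n}/(2\mu )$. \prend

\medskip

\noindent {\bf Proof of Theorem \ref{th:upper}.} The quantities $\vr (X)$ and $wC_2(X)$ are isometric invariants. So we may assume that $X=(\R^n,\|\cdot\|_K)$, where $K$ has volume $1$ and is
in maximal Gaussian measure position. By Theorem \ref{th:inradius} and Lemma \ref{lem:ellipsoid}, $K$ contains an ellipsoid ${\cal E}$ with $\vrad ({\cal E})\gr c_1\sqrt{n}/\Lambda (X)$.
On the other hand, $\vrad (K)=\omega_n^{-1/n}\ls c_2\sqrt{n}$. It follows that
$$\vr (X)\ls\frac{\vrad (K)}{\vrad ({\cal E})}\ls\frac{c_2}{c_1}\,\Lambda (X).$$
The second inequality in \eqref{eq:upper} is a consequence of \eqref{eq:weak-strong}. \prend

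\section{Fixed vectors of the Walsh--Hadamard matrix}

Let $N\gr 2$ be a power of $2$, and let $H$ be the $N\times N$ matrix which is a tensor power of $\frac{1}{\sqrt{2}}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$.
This matrix is symmetric and orthogonal, its trace is zero, and all its entries are equal to $\pm N^{-1/2}$. Consequently,
\begin{equation}E_N=\{y\in\R^N:Hy=y\}\end{equation}
has dimension $N/2$. We regard $E_N$ as a subspace of $\ell_{\infty }^N$. Theorem \ref{th:lower} will follow from Proposition \ref{prop:cotype} and Lemma \ref{lem:vr-lower}.

The Rademacher cotype $2$ constant of $\ell_{\infty }^N$ is as large as $\sqrt{N}$ because of the unit vector basis, whose signed sums are bounded. In $E_N$, the relation $Hy=y$ forces a peak of $y$ to be
accompanied by a flat part, and random signed sums of these flat parts behave like Gaussian vectors. The next proof makes this precise.

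\begin{proposition}\label{prop:cotype}We have $C_2(E_N)\ls\sqrt{6N/\log N}$.
\end{proposition}

\noindent {\it Proof.} Let $y_1,\ldots ,y_m\in E_N$, and let $Y=(Y_{ji})$ be the $N\times m$ matrix with these columns. Thus $HY=Y$. Write $\varepsilon =(\varepsilon_1,\ldots ,\varepsilon_m)$ and assume that
\begin{equation}\label{eq:normalization}\E\|Y\varepsilon\|_{\infty }^2\ls 1.\end{equation}
Put $\alpha_i=\|y_i\|_{\infty }$ and $\sigma =\frac{1}{N}\sum_{i=1}^m\alpha_i^2$. We have to show that $\sigma\ls 6/\log N$, so we may assume that $\sigma >1/\log N$.
By \eqref{eq:normalization}, for every $j$,
\begin{equation}\label{eq:rows}\sum_{i=1}^mY_{ji}^2=\E (Y\varepsilon )_j^2\ls 1.\end{equation}
In particular, $\alpha_i\ls 1$ for all $i$.

\smallskip

\noindent {\it Step 1.} Let $D$ be the matrix obtained from $Y$ by keeping, in each column, one entry of maximal modulus and replacing the other entries by zero. Set $B=HD$, and let $b_1,\ldots ,b_N\in\R^m$ be the rows of $B$.
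The $i$-th column of $B$ is $\pm\alpha_i$ times a column of $H$. Therefore,
\begin{equation}\label{eq:B-1}|B_{ji}|=\frac{\alpha_i}{\sqrt{N}}\ls\frac{1}{\sqrt{N}}\qquad\hbox{and}\qquad \|b_j\|_2^2=\sigma .\end{equation}
Since $H$ is symmetric and $HY=Y$,
\begin{equation}\label{eq:B-2}\sum_{j,i}B_{ji}Y_{ji}=\tr (D^{\ast }HY)=\tr (D^{\ast }Y)=\sum_{i=1}^m\alpha_i^2=\sigma N.\end{equation}
The rows of $D$ have disjoint supports, so $DD^{\ast }$ is diagonal. By \eqref{eq:rows} its entries are at most $1$. Hence the Gram matrix $BB^{\ast }=HDD^{\ast }H$ of the vectors $b_j$ satisfies
$0\preceq BB^{\ast }\preceq I$, and this gives
\begin{equation}\label{eq:B-3}\sum_{j,l=1}^N\langle b_j,b_l\rangle\ls N\qquad\hbox{and}\qquad \sum_{j,l=1}^N\langle b_j,b_l\rangle^2=\tr \big((BB^{\ast })^2\big)\ls\tr (BB^{\ast })=\sigma N.\end{equation}

\smallskip

\noindent {\it Step 2.} Define $\lambda >0$ by $\lambda^2\sigma =\frac{1}{2}\log N$. Our assumption on $\sigma $ implies that $\lambda^2\ls\frac{1}{2}\log^2N\ls\frac{1}{2}N$. By \eqref{eq:B-1}, the Riesz products
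\begin{equation}f_j(\varepsilon )=\prod_{i=1}^m(1+\lambda B_{ji}\varepsilon_i),\qquad 1\ls j\ls N,\end{equation}
are non-negative, and $\E (f_j\varepsilon_i)=\lambda B_{ji}$. Let $f=f_1+\cdots +f_N$. Using \eqref{eq:B-2}, the Cauchy--Schwarz inequality and \eqref{eq:normalization}, we get
\begin{equation}\label{eq:test}\lambda\sigma N=\sum_{j=1}^N\E\big[f_j\cdot (Y\varepsilon )_j\big]\ls\E\big[f\cdot\|Y\varepsilon\|_{\infty }\big]\ls (\E f^2)^{1/2}.\end{equation}

\smallskip

\noindent {\it Step 3.} It remains to bound $\E f^2$. For all $j$ and $l$,
$$\E (f_jf_l)=\prod_{i=1}^m(1+\lambda^2B_{ji}B_{li})\ls\exp \big(\lambda^2\langle b_j,b_l\rangle\big),$$
because all the factors are non-negative. By \eqref{eq:B-1} we have $\lambda^2|\langle b_j,b_l\rangle |\ls\frac{1}{2}\log N$, and for $|x|\ls\frac{1}{2}\log N$ Taylor's formula gives
$e^x\ls 1+x+\frac{1}{2}\sqrt{N}\,x^2$. Summing over $j$ and $l$ and using \eqref{eq:B-3}, we obtain
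\begin{equation}\E f^2\ls N^2+\lambda^2N+\tfrac{1}{2}\lambda^4\sigma N^{3/2}\ls N^2+\tfrac{1}{2}N^2+\tfrac{1}{8}N^{3/2}\log^3N\ls 3N^2.\end{equation}
In the last step we used that $\log^3N\ls (6/e)^3\sqrt{N}\ls 11\sqrt{N}$. Now \eqref{eq:test} shows that $\lambda^2\sigma^2\ls 3$. Since $\lambda^2\sigma =\frac{1}{2}\log N$, this means that $\sigma\ls 6/\log N$. \prend

\medskip

Let $\ell_2^L(\ell_{\infty }^N)$ be the space of all arrays $x=(x_{lj})_{l\ls L,\,j\ls N}$ with the norm $\|x\|=\big(\sum_{l}\max_jx_{lj}^2\big)^{1/2}$.

\begin{lemma}\label{lem:vr-lower}Every $d$-dimensional subspace $F$ of $\ell_2^L(\ell_{\infty }^N)$ satisfies
\begin{equation}\label{eq:vr-lower}\vr (F)\gr\frac{2d}{\sqrt{2\pi e}\,L\sqrt{N}}.\end{equation}
\end{lemma}

\noindent {\it Proof.} We compute volumes with respect to the standard Euclidean structure of $\R^{LN}$. The unit ball $K$ of $\ell_2^L(\ell_{\infty }^N)$ contains $L^{-1/2}[-1,1]^{LN}$, so \eqref{eq:Vaaler} gives
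$|K\cap F|^{1/d}\gr 2/\sqrt{L}$. The ellipsoid of maximal volume in $K\cap F$ is of the form ${\cal E}=T(B_2^d)$, for a linear map $T:\R^d\to F$. For each $j\ls N$, the operator $T_j:\R^d\to\R^L$ defined by
$T_jz=((Tz)_{lj})_{l\ls L}$ satisfies $\|T_jz\|_2\ls\|Tz\|\ls\|z\|_2$. Hence $\|T_j\|_{\rm HS}^2\ls L$. Summing over $j$ we get $\|T\|_{\rm HS}^2\ls LN$. By \eqref{eq:HS},
$$|{\cal E}|^{1/d}\ls\omega_d^{1/d}\sqrt{LN/d}\ls\frac{\sqrt{2\pi eLN}}{d},$$
and \eqref{eq:vr-lower} follows. \prend

\medskip

\noindent {\bf Proof of Theorem \ref{th:lower}.} If $t\ls 5$ we take $X=\ell_2^n$. Then $C_2(X)=1$, and \eqref{eq:lower} holds with a small $\overline{c}_3$ because a volume ratio is at least $1$.

Assume that $t>5$. Let $N\gr 2$ be the largest power of $2$ which satisfies
\begin{equation}\label{eq:choice}N\ls 2n\qquad\hbox{and}\qquad 6N/\log N\ls t^2.\end{equation}
Such an $N$ exists, since \eqref{eq:choice} holds for $N=2$. One of the two conditions fails for $2N$. If the first one fails then $N>n$. If the second one fails then
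$N>t^2\log (2N)/12>t^2/12$, and hence $N>t^2\log (t^2/6)/12\gr c_1t^2\log (2t)$. In both cases,
\begin{equation}\label{eq:N-large}\sqrt{N}\gr c_2\min\big\{\sqrt{n},\ t\sqrt{\log (2t)}\big\}.\end{equation}
Put $L=\lceil 2n/N\rceil $, so that $L\ls 4n/N$. The $\ell_2$-sum of $L$ copies of $E_N$ is a subspace of $\ell_2^L(\ell_{\infty }^N)$ of dimension $LN/2\gr n$. Let $X$ be any of its $n$-dimensional subspaces.
Adding the inequalities \eqref{eq:cotype} for the $L$ summands, and using Proposition \ref{prop:cotype} and \eqref{eq:choice}, we see that $C_2(X)\ls C_2(E_N)\ls t$. By Lemma \ref{lem:vr-lower}, every $d$-dimensional subspace $F$ of $X$ satisfies
$$\vr (F)\gr\frac{1}{2\sqrt{2\pi e}}\,\frac{d}{n}\,\sqrt{N}.$$
Together with \eqref{eq:N-large}, this proves the theorem. \prend

\begin{remark}\rm Lemma \ref{lem:vr-lower} with $L=1$ gives $\vr (E_N)\gr\sqrt{N/(2\pi e)}$. Combining this with Theorem \ref{th:upper} we see that Proposition \ref{prop:cotype} is sharp:
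$$C_2(E_N)\simeq wC_2(E_N)\simeq\sqrt{N/\log N}\qquad\hbox{and}\qquad \vr (E_N)\simeq\sqrt{N}.$$
\end{remark}

\section{Random sections in John's position}

We now follow \cite[Section 4]{GHT}. Theorem \ref{th:upper} applies to every subspace of $X$, and so it controls the volumetric parameters $w_s(K)$.

\begin{lemma}\label{lem:ws}Let $X=(\R^n,\|\cdot\|)$ be a normed space whose unit ball $K$ is in John's position. Then, for every $1\ls s\ls n$,
\begin{equation}\label{eq:ws}w_s(K)\ls\overline{c}_1\Lambda (X)\sqrt{n/s}.\end{equation}
\end{lemma}

\noindent {\it Proof.} Let $E\in G_{n,s}$ and let $T(B_2^s)$ be the ellipsoid of maximal volume in $K\cap E$. The vectors $u_j$ in \eqref{eq:John} belong to $K^{\circ }$, so $\|T^{\ast }u_j\|_2\ls 1$. Hence
$$\|T\|_{\rm HS}^2=\sum_j\kappa_j\|T^{\ast }u_j\|_2^2\ls n,$$
and \eqref{eq:HS} shows that $\vrad (T(B_2^s))\ls\sqrt{n/s}$. The space $(E,\|\cdot\|)$ has weak cotype $2$ constant at most $wC_2(X)$, so by Theorem \ref{th:upper} its volume ratio is at most
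$\overline{c}_1\Lambda (X)$. Multiplying the two bounds we get $\vrad (K\cap E)\ls\overline{c}_1\Lambda (X)\sqrt{n/s}$. \prend

\medskip

\noindent {\bf Proof of Theorem \ref{th:sections}.} The left hand side inclusions hold because $B_2^n\subseteq K$. From \eqref{eq:GM} and Lemma \ref{lem:ws} we get, for $1\ls s<n/2$,
\begin{equation}\label{eq:Gelfand}c_{2s}(K)\ls c_1\Lambda (X)\Big(\frac{n}{s}\Big)^{3/2}\log\Big(e+\frac{n}{s}\Big).\end{equation}

(i) If $k\ls 3$ the assertion follows from $K\subseteq\sqrt{n}B_2^n$. Let $k\gr 4$ and choose $s=\lfloor k/4\rfloor $, so that $k/7\ls s\ls k/4$. We apply \eqref{eq:LPT} with $l=2s$. The exponent $\frac{k}{2(k-l)}$ is at most $1$.
Therefore, with probability at least $1-2e^{-k/2}$, a random $F\in G_{n,n-k}$ satisfies
$$R(K\cap F)\ls\frac{c_2n}{k}\,c_{2s}(K)\ls c_3\Lambda (X)\Big(\frac{n}{k}\Big)^{5/2}\log\Big(\frac{en}{k}\Big).$$

(ii) If $\delta_0n<2$ then $n$ is bounded by an absolute constant, and we use again that $K\subseteq\sqrt{n}B_2^n$. Otherwise we apply \eqref{eq:Gelfand} with $s=\lfloor\delta_0n/2\rfloor\gr\delta_0n/4$. This gives
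$c_{\lfloor\delta_0n\rfloor }(K)\ls c_{2s}(K)\ls c_4\Lambda (X)$, and the result follows from \eqref{eq:RV}. \prend

\begin{remark}\rm The Banach--Mazur distance from a $d$-dimensional space to $\ell_2^d$ is at least its volume ratio. Let $X$ be the space of Theorem \ref{th:lower}, and put its unit ball $K$ in John's position. Then {\sl every}
$F\in G_{n,n-k}$ satisfies
$$R(K\cap F)\gr\overline{c}_3\Big(1-\frac{k}{n}\Big)\min\big\{\sqrt{n},\ t\sqrt{\log (2t)}\big\}.$$
So, for each fixed value of $k/n\in (0,1)$, the worst case of the radius of a random section, and also that of the smallest distance of a subspace of codimension $k$ from Euclidean space, has the same order \eqref{eq:order} as the worst case
of the volume ratio.
\end{remark}

\bigskip

\footnotesize
\bigskip

\noindent {\bf Keywords:} Volume ratio, cotype $2$, weak cotype $2$, John's position, radius of random sections, Gelfand numbers, Walsh--Hadamard matrix.

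\smallskip

\noindent {\bf 2020 MSC:} Primary 46B06; Secondary 46B07, 52A23, 52A40.

\end{document}
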